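\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\cN{\mathcal{N}}
\newcommand\cL{\mathcal{L}}
\newcommand\ep{\varepsilon}
\newcommand\ld{\lambda}
\newcommand\be{\begin{equation}}
\newcommand\ee{\end{equation}}

\begin{document}

\title[Nonlocal dispersal and periodic habitats]{Pulsating waves for predator-prey and epidemic systems with nonlocal dispersal in a periodic habitat}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a system of predator-prey or epidemic type in $\R^N$, in which both species move by nonlocal dispersal and the coefficients are periodic in space. This system neither preserves order nor regularizes. We prove that, in every direction, pulsating waves invading the predator-free state exist if and only if their speed is at least the critical speed of the linearized problem. The kernels may have unbounded support, no parameter has to be small, and no principal eigenfunction is assumed to exist. Both species persist behind the front. When a principal eigenfunction exists, the waves are continuous and approach the predator-free state uniformly. Otherwise, we show that this can fail at all large speeds. The waves are obtained as limits of translated forced waves in a shifting environment.
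\end{abstract}

\maketitle

\section{Introduction}

Predators and infections often spread by long jumps through a patchy landscape. Jumps are commonly described by convolutions~\cite{Lu}, and patches by periodic coefficients~\cite{SKT}. We combine these two features in the system
\be\label{pp}
\begin{cases}
u_t=d_1\cN_1[u]+\Lambda(x)+u\,F(x,u,v),\\
v_t=d_2\cN_2[v]+v\,G(x,u,v),
\end{cases}\qquad t\in\R,\ x\in\R^N,
\ee
where $u$ is the density of a prey (or of susceptible hosts), $v$ is that of a predator (or of infected hosts), $d_1,d_2>0$ and $\cN_i[w]:=J_i*w-w$. By periodic we always mean $\Z^N$-periodic in $x$, and we write $Q:=[0,1)^N$. A unit vector $e$, rational or not, is fixed once and for all. The kernels satisfy
\begin{enumerate}
\item[(J1)] $J_i$ is nonnegative and even, has unit integral, and is bounded below by a positive constant near the origin ($i=1,2$);
\item[(J2)] if $\ld\ge0$ and $I(\ld):=\int_{\R^N}J_2(y)e^{\ld y\cdot e}dy<+\infty$, then the function $y\mapsto\sum_{k\in\Z^N}J_2(y+k)e^{\ld(y+k)\cdot e}$ is bounded.
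\end{enumerate}
Condition (J2) holds if $J_2$ is bounded and is either compactly supported or radially nonincreasing. Nothing is required of the tail of $J_1$.

The functions $\Lambda,F,G$ and the first derivatives of $F,G$ in $(u,v)\in[0,+\infty)^2$ are continuous and periodic. We further assume:
\begin{enumerate}
\item[(H1)] $\Lambda\ge0$, $F(x,u,v)\le F(x,u,0)$, and $F_u(x,u,0)\le0$, with strict inequality where $\Lambda(x)=0$; moreover there is a positive continuous periodic function $p$ with $d_1\cN_1[p]+\Lambda+pF(x,p,0)=0$;
\item[(H2)] $G(x,0,v)<0$ and $G(x,u,v)\le G(x,p(x),0)$ for $0\le u\le p(x)$, $v\ge0$;
\item[(H3)] there are $\theta,m_0,C_0>0$ with $uF+\theta vG\le C_0-m_0v$ for $0\le u\le p(x)$, $v\ge0$.
\end{enumerate}
In biological terms, $(p,0)$ is the predator-free state. The predator starves without prey, does best when it is rare, and cannot turn prey into unlimited biomass. Two standard examples, with positive periodic coefficients ($\tau$ and $q$ may vanish), are the Lotka--Volterra and Rosenzweig--MacArthur systems
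$$\Lambda=0,\qquad F=r-r_1u-\frac{bv}{1+\tau u},\qquad G=\frac{\beta u}{1+\tau u}-r_2-qv,$$
and the endemic model $\Lambda>0$, $F=-r_1-\beta v$, $G=\beta u-r_2$.

Our subject is the invasion of $(p,0)$ in the direction $e$. A \emph{pulsating wave} with speed $c>0$, or simply a \emph{wave}, is a pair of bounded measurable functions, with $0\le u\le p$, $v\ge0$ and $v$ not almost everywhere zero, such that
\be\label{puls}
(u,v)\Big(t+\frac{k\cdot e}{c},x+k\Big)=(u,v)(t,x)\quad\hbox{for all }k\in\Z^N,
\ee
and such that, for almost every $x$, the pair is of class $C^1$ in $t$, solves~\eqref{pp} and satisfies
\be\label{bc}
(u,v)(t,x)\to(p(x),0)\quad\hbox{as }t\to-\infty.
\ee
Relation~\eqref{puls} says that $(u,v)(t,x)=(U,V)(x,x\cdot e-ct)$ with a profile $(U,V)$ that is periodic in its first variable. We call the wave \emph{uniform} if it is continuous, solves~\eqref{pp} at every point, and~\eqref{bc} holds uniformly in $Q$.

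Pulsating waves are well understood when a comparison principle is available; see~\cite{BH,We} for local diffusion. For the scalar KPP equation with nonlocal dispersal, they were constructed by Shen and Zhang~\cite{SZ2} above the critical speed, and by Coville, D\'avila and Mart\'inez~\cite{CDM} down to the critical speed. Both works use compactly supported kernels and assume the existence of a principal eigenfunction, which may fail~\cite{Co,SZ1}. Competition systems, which still preserve an order, are treated in~\cite{BLS}. For epidemic systems in periodic media, pulsating waves are known with local diffusion~\cite{DD,DG}. For predator-prey and epidemic systems with nonlocal dispersal, there are results in homogeneous~\cite{CW,DGLP}, time-periodic~\cite{WPR} and shifting~\cite{GHW,TLRX} environments. We also mention~\cite{VX} for the spectral theory of periodic nonlocal operators and its application to noncooperative KPP systems.

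To our knowledge, the existence of pulsating waves for~\eqref{pp} with coefficients depending on $x$ has remained open at every speed. The obstacle is that monotonicity and compactness are missing at the same time. The purpose of this paper is to settle this question.

To state the results, set $a(x):=G(x,p(x),0)-d_2$ and $\bar a:=\max a$. For $\ld\ge0$ with $I(\ld)<+\infty$, let
$$A_\ld\varphi(x):=d_2\int_{\R^N}J_2(y)e^{\ld y\cdot e}\varphi(x-y)\,dy+a(x)\varphi(x),$$
$$\mu(\ld):=\inf\{z\in\R:\ A_\ld\varphi\le z\varphi\hbox{ for some positive continuous periodic }\varphi\},$$
and let $\mu(\ld):=+\infty$ if $I(\ld)=+\infty$. Our last assumption is that the predator can invade:
\begin{enumerate}
\item[(H4)] $\mu(0)>0$.
\end{enumerate}
Conditions (J1)-(J2) and (H1)-(H4) are in force in all statements. The critical speed is
$$c^*:=\inf_{\ld>0}\frac{\mu(\ld)}{\ld},$$
and it belongs to $(0,+\infty]$ by Lemma~\ref{la:spec} below.

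\begin{theorem}\label{th:1}
If $c\ge c^*$, then~\eqref{pp} has a pulsating wave with speed $c$. Moreover, a pulsating wave with speed $c>0$ exists only if $c\ge c^*$.
\end{theorem}

Thus waves exist if and only if $I(\ld)<+\infty$ for some $\ld>0$, however heavy the tail of $J_1$ is. The critical speed requires no extra assumption.

We next describe the waves. If a wave with speed $c$ exists, we shall see that
$$\ld_c:=\inf\{\ld>0:\mu(\ld)\le c\ld\}$$
is finite and that $c\ld_c\ge\mu(0)\ge\bar a$. The open set $\Omega_c:=\{x:a(x)<c\ld_c\}$ has full measure, again by Lemma~\ref{la:spec}.

\begin{theorem}\label{th:2}
Let $(u,v)$ be any pulsating wave, with speed $c$. Then
\be\label{pers}
\mathop{\rm ess\,inf}_{\R\times\R^N}u>0\quad\hbox{and}\quad\mathop{\rm ess\,inf}_{x\cdot e\le ct}v>0.
\ee
Moreover, after a change on a null set, $(u,v)$ is a continuous solution of~\eqref{pp} in $\R\times\Omega_c$, and~\eqref{bc} holds locally uniformly in $\Omega_c$. In particular, if $\mu(0)>\bar a$, then every wave is uniform after such a change.
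\end{theorem}

The inequality $\mu(0)>\bar a$ holds whenever $A_0$ has a positive continuous periodic eigenfunction. It also holds if $\max a-\min a<d_2$, or if $1/(\bar a-a)\notin L^1(Q)$. The last case includes all $a\in C^2$ when $N\le2$. In all these situations, uniform waves exist exactly for $c\ge c^*$.

Our third result shows that the exceptional set cannot be dispensed with in general.

\begin{theorem}\label{th:3}
Suppose in addition that $J_1$ and $J_2$ have compact supports and that
\be\label{deg}
\varrho:=d_2\sup_{x\in\R^N}\int_{\R^N}\frac{J_2(y)}{\bar a-a(x-y)}\,dy<1.
\ee
Then, for all large $c$, none of the pulsating waves with speed $c$ is uniform.
\end{theorem}

For instance, for $N\ge3$, this applies to $\Lambda=0$, $F=1-u-v$ and $G=\beta u-1-K\sum_i\sin^2(\pi x_i)$, with $\beta>1+d_2$ and $K$ large. We do not address uniqueness, stability, or convergence to a steady state behind the front.

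Our starting point is the work of Guo, Hamel and Wu~\cite{GHW} on forced waves in a shifting environment. They apply the Schauder theorem on the whole line between upper and lower solutions, a scheme going back to Ma~\cite{Ma}. They draw compactness from the transport term of the profile equation, so that only the integrability of the kernels matters, and they use translations to make the shifting term small. In a periodic habitat the transport term controls only the time derivative, and their operator is no longer compact. We therefore freeze only the convolutions, and solve the remaining nonlinear differential system from $t=-\infty$ at each point $x$. Among sufficiently decaying functions its solution is unique, so it inherits the spatial continuity of the convolutions. This gives forced waves for a habitat that is restocked along a shifting front. We then translate these waves and let the forcing vanish.

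Some classical tools also enter. We use a Picone-type inequality to build an average Lyapunov function in the sense of~\cite{Hu}, and a variant of the Laplace transform argument of~\cite{DK}. The flattening of $a$ in Lemma~\ref{la:spec} comes from~\cite{Co,SZ1}, and persistence is proved for the prey first, as in~\cite{DGM}.

\vskip 3mm
\noindent{\bf Organization of the paper.} Section~2 contains the fixed point argument and the Lyapunov functions. Theorems~\ref{th:1}, \ref{th:2} and~\ref{th:3} are proved in Sections~3, 4 and~5 respectively.

\section{Preliminaries}

The positive constants $C$ and $\kappa$ may change from line to line. For a function $w$ of $(t,x)$, we put $m_w(t):=\int_Qw(t,x)\,dx$. If $w\ge0$ satisfies~\eqref{puls}, then $\int_{Q+k}w(t,x)\,dx=m_w(t-k\cdot e/c)$. Hence, for every bounded set $B$,
\be\label{cells}
\int_Bw(t,x)\,dx\le C\max_{|t'-t|\le T}m_w(t'),
\ee
where $C$ and $T$ depend only on $B$ and on a positive lower bound for $c$.

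Let $J$ be one of the two kernels. If $w\ge0$ is bounded and $w_t\ge dJ*w-Cw$ with $d>0$, then repeated use of the variation of constants formula gives $w(t+1,\cdot)\ge e^{-C}d^jJ^{*j}*w(t,\cdot)/j!$ for all $j$. For large $j$, the function $J^{*j}$ has a positive lower bound on any given ball. Therefore, for every bounded set $B$, there is $\kappa>0$ such that
\be\label{harnack}
w(t+1,x)\ge\kappa\int_Bw(t,y)\,dy\quad\hbox{for all $t$ and almost every }x\in B.
\ee
Together with~\eqref{puls}, this shows that both components of a wave are locally bounded away from $0$, outside a null set.

If $w>0$ and $\varphi$ is bounded with bounded support, then the evenness of $J$ and the inequality between the arithmetic and geometric means give
\be\label{picone}
\int_{\R^N}\varphi^2\,\frac{J*w}{w}\,dx\ge\iint J(x-y)\varphi(x)\varphi(y)\,dx\,dy.
\ee

\begin{lemma}\label{la:spec}
{\rm(i)} If $\ld\ge0$ and $\nu<\mu(\ld)$, there are $R>0$ and a positive continuous periodic function $\psi$ such that
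\be\label{sub}
d_2\int_{|y|<R}J_2(y)e^{\ld y\cdot e}\psi(x+y)\,dy+a(x)\psi(x)\ge\nu\psi(x)\quad\hbox{in }\R^N.
\ee
{\rm(ii)} One has $\mu(\ld)\ge\mu(0)\ge\bar a$ and $\mu(\ld)\ge d_2I(\ld)+\min a$. In particular $c^*>0$.

\noindent{\rm(iii)} If $\mu(0)=\bar a$, then $1/(\bar a-a)\in L^1(Q)$, and so $\{a=\bar a\}$ is a null set.
\end{lemma}

\begin{proof}
(i) If $I(\ld)=+\infty$, take $\psi=1$ and $R$ large. Otherwise, fix $\delta\in(0,\mu(\ld)-\nu)$ and let $\tilde a:=\min\{a,\bar a-\delta\}$. For $z>\bar a-\delta$, the operator $\varphi\mapsto(A_\ld\varphi-a\varphi)/(z-\tilde a)$ is compact on the continuous periodic functions, and one of its powers is strongly positive. Its spectral radius is continuous in $z$ and tends to $0$ as $z\to+\infty$. It tends to $+\infty$ as $z\downarrow\bar a-\delta$, as one sees with a test function supported in a small ball on which $\tilde a=\bar a-\delta$. By the Krein--Rutman theorem, there are $z$ and $\varphi>0$ with $A_\ld\varphi+(\tilde a-a)\varphi=z\varphi$. Hence $\mu(\ld)\le z+\delta$. The same argument gives a positive eigenfunction $\psi$ of the adjoint operator, and pairing it with $\varphi$ shows that its eigenvalue is also $z$. Since $a\ge\tilde a$ and $z>\nu$, inequality~\eqref{sub} holds for large $R$.

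(ii) Let $A_\ld\varphi_0\le z\varphi_0$ with $\varphi_0>0$. Clearly $z\ge\bar a$, and integration over $Q$ gives $z\ge d_2I(\ld)+\min a$. Applying~\eqref{picone} to $w=e^{-\ld x\cdot e}\varphi_0$, we also get
\be\label{ray}
\mu(\ld)\int\varphi^2\ge d_2\iint J_2(x-y)\varphi(x)\varphi(y)\,dx\,dy+\int a\varphi^2.
\ee
For $\nu<\mu(0)$, take $\varphi=\psi\mathbf 1_{[-n,n)^N}$, with $\psi$ given by (i) for $\ld=0$, and let $n\to+\infty$. This yields $\mu(\ld)\ge\nu$. Finally $c^*>0$, because $\mu(0)>0$ and $I$ grows at least exponentially.

(iii) Let $\varphi=\mathbf 1_B/(\bar a+\delta-a)$, where $\delta>0$ and $B$ is a ball so small that $J_2\ge\kappa$ in $B-B$. Then~\eqref{ray} gives $0\ge d_2\kappa(\int\varphi)^2-\int\varphi$. Let $\delta\to0$ and cover $Q$ by such balls.
\end{proof}

We now turn to the equations at a single point $x$, with the dispersal terms frozen:
\be\label{ode}
u'=f(t)-(d_1+\ep)u+uF(x,u,v),\qquad v'=g(t)-d_2v+vG(x,u,v).
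\ee
Here $\ep\in[0,1]$, and $f,g$ are continuous functions on $\R$ such that
\be\label{fg}
0\le f\le d_1(J_1*p)(x)+\Lambda(x)+\ep p(x),\qquad0\le g\le d_2M+1.
\ee
By (H1), a solution issued from $(0,0)$ satisfies $0\le u\le p(x)$ and $v\ge0$. By (H3), the function $W:=u+\theta v$ then satisfies
$$W'\le C_1+\theta d_2M-(d_2+m_0/\theta)W,$$
with $C_1$ independent of $x$, $\ep$ and $M$. Thus, if $M\ge M_0:=C_1/m_0$, this solution stays in $[0,p(x)]\times[0,M]$.

For such an $M$, we say that $(x,\ep,f,g)$ is \emph{admissible with exponent $\sigma$} if~\eqref{fg} holds and
$$\sigma>\max\{a(x),0\},\qquad\liminf_{t\to-\infty}f(t)>0,\qquad\int_{-\infty}^0e^{-\sigma t}g(t)\,dt<+\infty.$$
The next lemma is our source of compactness.

\begin{lemma}\label{la:ode}
Let $(x,\ep,f,g)$ be admissible with exponent $\sigma$.

\noindent{\rm(i)} System~\eqref{ode} has exactly one solution on $\R$ with values in $[0,p(x)]\times[0,M]$ such that $v(t)=O(e^{\sigma t})$ as $t\to-\infty$. It satisfies
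\be\label{duh}
v(t)\le\int_{-\infty}^te^{a(x)(t-t')}g(t')\,dt'\le e^{\sigma t}\int_{-\infty}^te^{-\sigma t'}g(t')\,dt'.
\ee
{\rm(ii)} Let $(u_n,v_n)$ be solutions on $\R$, with values in $[0,p(x_n)]\times[0,M]$, for data $(x_n,\ep_n,f_n,g_n)$ converging to $(x,\ep,f,g)$ locally uniformly in $t$. If $v_n(t)\le Ce^{\sigma t}$ for all $n$ and $t$, then $(u_n,v_n)$ converges locally uniformly to the solution in~{\rm(i)}.
\end{lemma}

\begin{proof}
The solutions issued from $(0,0)$ at $t=-n$ are bounded, have bounded derivatives, and satisfy~\eqref{duh} by (H2). A subsequence converges to a solution with the required properties.

Let $(u,v)$ and $(\tilde u,\tilde v)$ be two solutions as in (i). Since $u'\ge f-Cu$, and likewise for $\tilde u$, both $u$ and $\tilde u$ are bounded away from $0$ near $-\infty$. Put $y:=\log u-\log\tilde u$ and $z:=v-\tilde v$. Then
$$y'=f\Big(\frac1u-\frac1{\tilde u}\Big)+F(x,u,v)-F(x,\tilde u,\tilde v),$$
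$$z'=\big(G(x,u,v)-d_2\big)z+\tilde v\big(G(x,u,v)-G(x,\tilde u,\tilde v)\big).$$
Recall that $F_u(x,\cdot,0)\le0$, that $a(x)<\sigma$, and that $v,\tilde v=O(e^{\sigma t})$. Hence, for $t\le-T$ with $T$ large,
$$|y|'\le-\kappa|y|+C|z|,\qquad|z|'\le(\sigma-\kappa)|z|+Ce^{\sigma t}|y|$$
almost everywhere, with $\kappa$ and $C$ independent of $T$. The numbers $Y:=\sup_{t\le-T}|y|$ and $Z:=\sup_{t\le-T}e^{-\sigma t}|z|$ are finite. Integrating from $-\infty$, we get $Y\le Ce^{-\sigma T}Z$ and $Z\le CY$. So $Y=Z=0$ for large $T$, and the two solutions coincide.

Part (ii) follows from the Arzel\`a--Ascoli theorem and from uniqueness.
\end{proof}

We now introduce the shifting environment. Let $c,\ld>0$ satisfy $\mu(\ld)<c\ld$, so that $c>c^*$. For $\ep\in(0,1]$ and $t_0\in\R$, consider
\be\label{forced}
\begin{cases}
u_t=d_1\cN_1[u]+\Lambda+uF(x,u,v)+\ep(p-u),\\
v_t=d_2\cN_2[v]+vG(x,u,v)+\ep\zeta,
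\end{cases}\quad\zeta:=\min\big\{1,e^{\ld(c(t-t_0)-x\cdot e)}\big\}.
\ee

\begin{definition}
A \emph{forced wave} is a continuous solution of~\eqref{forced} which satisfies~\eqref{puls}, $\inf u>0$, $u\le p$, $0<v\le M_0$, and $v\le Ce^{\ld(ct-x\cdot e)}$ for some $C$.
\end{definition}

Note that a time translate of a forced wave is a forced wave, with another $t_0$.

\begin{lemma}\label{la:forced}
If $\mu(\ld)<c\ld$ and $\ep\in(0,1]$, then~\eqref{forced} has a forced wave.
\end{lemma}

\begin{proof}
Take $t_0=0$. Choose $\delta>0$ and a positive continuous periodic $\varphi$ with $A_\ld\varphi\le(c\ld-\delta)\varphi$. The function $\overline v:=\ep(\delta\min\varphi)^{-1}e^{\ld(ct-x\cdot e)}\varphi(x)$ is an upper solution, in the sense that
\be\label{upper}
\overline v_t\ge d_2J_2*\overline v+a\overline v+\ep\zeta.
\ee
Let $L$ bound the right-hand sides of~\eqref{ode} when~\eqref{fg} holds with $M=M_0$ and $(u,v)\in[0,p(x)]\times[0,M_0]$. Let $\Gamma$ be the set of continuous pairs $(u,v)$ which satisfy~\eqref{puls}, are $L$-Lipschitz in $t$, and are such that
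$$0\le u\le p,\qquad0\le v\le\min\{M_0,\overline v\}.$$
This is a nonempty closed convex subset of the Banach space of continuous pairs with finite norm $\sup(|u|+|v|)/(1+|t|+|x|)$. Convergence in $\Gamma$ is the same as locally uniform convergence.

Fix $\sigma\in(\max\{\bar a,0\},c\ld)$, which is possible by Lemma~\ref{la:spec}. For $(u,v)\in\Gamma$, set
\be\label{sources}
f:=d_1J_1*u+\Lambda+\ep p,\qquad g:=d_2J_2*v+\ep\zeta.
\ee
For each $x$, the data $(x,\ep,f(\cdot,x),g(\cdot,x))$ are admissible with exponent $\sigma$. Let $P(u,v)(\cdot,x)$ be the solution given by Lemma~\ref{la:ode}. Its second component is at most $\overline v$, by~\eqref{duh} and~\eqref{upper}. The pair $P(u,v)$ satisfies~\eqref{puls} by uniqueness, and it is continuous by Lemma~\ref{la:ode}(ii). Thus $P(\Gamma)\subset\Gamma$.

As $(u,v)$ ranges over $\Gamma$, the functions~\eqref{sources} are bounded and equicontinuous. Indeed, the convolutions are uniformly Lipschitz in $t$, and $|J_i*w(x+h)-J_i*w(x)|\le\|J_i(\cdot+h)-J_i\|_{L^1}\|w\|_{L^\infty}$. So any sequence in $\Gamma$ has a subsequence along which $(f,g)$ converges locally uniformly, and the limit is again admissible at every $x$. By Lemma~\ref{la:ode}(ii), applied along arbitrary convergent sequences $x_n$, the images under $P$ converge locally uniformly. Hence $P(\Gamma)$ is relatively compact. The same argument, with dominated convergence in~\eqref{sources}, shows that $P$ is continuous.

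The Schauder theorem gives a fixed point, which solves~\eqref{forced}. Since $u_t\ge\ep p-Cu$ and $v_t\ge\ep\zeta-Cv$, we have $\inf u>0$ and $v>0$.
\end{proof}

The next two lemmas take the place of the comparison principle. By (H1), there is $\kappa>0$ such that
\be\label{h}
\Lambda(x)\Big(\frac1u-\frac1{p(x)}\Big)+F(x,u,0)-F(x,p(x),0)\ge\kappa\,(p(x)-u)\quad\hbox{for }0<u\le p(x).
\ee

\begin{lemma}\label{la:lyap}
Let $\nu<\mu(0)$ and $M>0$. There are a cube $B\supset Q$, bounded probability densities $\phi_u,\phi_v$ on $B$, and constants $K,\kappa,C>0$ with the following property. For every wave or forced wave with $v\le M$, the functions $\ell_w(t):=\int_B\phi_w(x)\log w(t,x)\,dx$, $w\in\{u,v\}$, satisfy
\be\label{lyap}
\ell_u'\ge\kappa-C\int_B(u+v)\,dx,\qquad(\ell_v+K\ell_u)'\ge\nu-C\int_Bv\,dx,
\ee
\be\label{comp}
\log m_w(t-1)-C\le\ell_w(t)\le C,\qquad w(t+1,\cdot)\ge\kappa e^{\ell_w(t)}\ \hbox{ a.e. in }Q.
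\ee
\end{lemma}

\begin{proof}
Fix $\nu'\in(\nu,\mu(0))$. Since $J_2$ is even, Lemma~\ref{la:spec} gives $\psi>0$ with $A_0\psi\ge\nu'\psi$. Let $B=[-n,n)^N$, and let $\phi_u$ and $\phi_v$ be proportional to $p^2$ and $\psi^2$. Divide the two equations by $u$ and $v$, drop the nonnegative forcing terms, and apply~\eqref{picone} with $\varphi=p\mathbf 1_B$ and $\varphi=\psi\mathbf 1_B$. We have $\int_B\int_{\R^N\setminus B}J_i(x-y)\,dy\,dx=o(|B|)$ as $n\to+\infty$. Using the equation of $p$, inequality~\eqref{h} and the Lipschitz continuity of $F$ and $G$, we find
$$\ell_u'\ge-\delta_n+\frac{1}{|B|}\int_B\big(\kappa_1(p-u)-C_2v\big),\qquad\ell_v'\ge\nu'-\delta_n-\frac{C_2}{|B|}\int_B(v+p-u),$$
where $\delta_n\to0$ and $\kappa_1,C_2>0$ do not depend on $n$. Take $K=C_2/\kappa_1$, and then $n$ so large that $(1+K)\delta_n\le\nu'-\nu$ and $2\delta_n\le\kappa_1\min p$. This gives~\eqref{lyap}. The inequalities~\eqref{comp} follow from~\eqref{harnack} and Jensen's inequality.
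\end{proof}

\begin{lemma}\label{la:elem}
Let $b\le+\infty$, $\eta,C>0$ and $T\ge1$. Let $m>0$ be continuous on $\R$, and let $\ell$ be locally Lipschitz. Assume, for $t<b$, that $\ell'(t)\ge-C$, that $\ell(t)\ge\log m(t-1)-C$, and that $\ell'(t)\ge0$ whenever $m\le\eta$ in $[t-T,t+T]$. If $m(t_1)\ge\eta$, then $\ell\ge\log\eta-C(2T+2)$ in $[t_1+1,b)$.
\end{lemma}

\begin{proof}
Given $t\in[t_1+1,b)$, let $t'$ be the last point of $[t_1,t-1]$ at which $m\ge\eta$. Then $\ell(t'+1)\ge\log\eta-C$. Moreover $\ell'\ge0$ in $(t'+T,t-1-T)$, and the rest of $[t'+1,t]$ has length at most $2T+1$.
\end{proof}

We close this section with two computations. First, for a solution of~\eqref{pp} with $0<u\le p$ and $v$ bounded, the equation of $p$ and~\eqref{h} show that $z:=1-u/p$ satisfies
\be\label{z}
z_t\le\cL z-\kappa\,\frac up\,z+Cv,\qquad\cL z:=\frac{d_1}{p}\big(J_1*(pz)-(J_1*p)\,z\big).
\ee
Second, let $v\ge0$ satisfy~\eqref{puls} and let $\sigma>0$. Then the function
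$$\hat v(x):=\int_\R e^{-\sigma(t-x\cdot e/c)}v(t,x)\,dt$$
is periodic. If $\sigma/c\le\ld$ and $I(\ld)<+\infty$, then $e^{\sigma y\cdot e/c}\le1+e^{\ld y\cdot e}$, and (J2) gives
\be\label{lap}
\int_\R e^{-\sigma(t-x\cdot e/c)}(J_2*v)(t,x)\,dt=\int_{\R^N}J_2(y)e^{\sigma y\cdot e/c}\hat v(x-y)\,dy\le C\|\hat v\|_{L^1(Q)}
\ee
for every $x$, where $C$ depends only on $\ld$ and $J_2$.

\section{Proof of Theorem~\ref{th:1}}

We begin with estimates on forced waves that do not depend on $c$, $\ld$, $\ep$ or $t_0$.

\begin{lemma}\label{la:unif}
There are $\eta,\kappa>0$, and constants $C_\sigma$ for $0<\sigma<\mu(0)$, such that every forced wave with $m_v\le\eta$ in $(-\infty,0]$ satisfies
$$u\ge\kappa\ \hbox{ in }(-\infty,0]\times Q,\qquad m_v(t)\le C_\sigma e^{\sigma t}\ \hbox{ for all }t\in\R.$$
\end{lemma}

\begin{proof}
Apply Lemma~\ref{la:lyap} with $\nu=\mu(0)/2$ and $M=M_0$. Since $c>c^*>0$, inequalities~\eqref{cells} and~\eqref{lyap} provide $T\ge1$ and $\eta>0$, the same for all forced waves, with the following properties. If $m_v\le\eta$ in $[t-T,t+T]$, then $(\ell_v+K\ell_u)'(t)\ge\nu/2$. If in addition $m_u\le\eta$ in that interval, then $\ell_u'(t)\ge\kappa/2$.

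Assume that $m_v\le\eta$ in $(-\infty,0]$. The function $\ell_u$ is bounded below, because $\inf u>0$. Therefore $m_u\ge\eta$ along a sequence of times tending to $-\infty$. Lemma~\ref{la:elem} with $b=-T$ gives $\ell_u\ge-C$ in $(-\infty,-T]$, with a uniform constant. The lower bound for $u$ follows from~\eqref{comp} and $u_t\ge-Cu$.

Next, we integrate $(\ell_v+K\ell_u)'\ge\nu/2$ over $[t,-T]$ and get $\ell_v(t)\le C+\nu t/2$ for $t\le-T$. By~\eqref{comp} and $v\le M_0$, this yields $m_v(t)\le Ce^{\nu t/2}$ in $\R$.

Finally, fix $\sigma\in(0,\mu(0))$ and apply Lemma~\ref{la:lyap} again, with $\nu=\sigma$. For the new cube $B$, what we have just proved and~\eqref{puls} give $\int_{-\infty}^0\int_Bv\le C$ and $\ell_u\ge-C$ in $(-\infty,0]$. Integrating the second inequality in~\eqref{lyap} over $[t,0]$, we obtain $\ell_v(t)\le C+\sigma t$ for $t\le0$. We conclude by~\eqref{comp}.
\end{proof}

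\begin{proof}[Proof of Theorem~$\ref{th:1}$: existence]
Let $c\ge c^*$, $c_n:=c+1/n$ and $\ep_n:=1/n$. Choose $\ld_n>0$ with $\mu(\ld_n)<c_n\ld_n$, and let $(u_n,v_n)$ be a forced wave given by Lemma~\ref{la:forced}.

We have $m_{v_n}(-\infty)=0$. If $m_{v_n}<\eta$ in $\R$, then Lemma~\ref{la:unif} applies to all time translates of $(u_n,v_n)$ and gives $m_{v_n}\equiv0$, which is false. Hence, after a translation,
\be\label{norm}
m_{v_n}(0)=\eta,\qquad m_{v_n}\le\eta\ \hbox{ in }(-\infty,0].
\ee
Let $(f_n,g_n)$ be the corresponding functions~\eqref{sources}. They are bounded and equicontinuous, apart from the terms containing $\ep_n$, which tend to $0$ uniformly. Along a subsequence, $(f_n,g_n)\to(f,g)$ locally uniformly in $\R\times\R^N$. By Lemma~\ref{la:unif} and (J1), $f(\cdot,x)$ has a positive lower bound in $(-\infty,0]$ for each $x\in Q$.

Fix $\sigma\in(0,\mu(0))$. For large $n$ we have $\ld_n>\mu(0)/c_n>\sigma/c$, so that $I(\sigma/c)<+\infty$ by convexity. Lemma~\ref{la:unif}, used with a larger exponent, gives $\|\hat v_n\|_{L^1(Q)}\le C$. The forcing term $\zeta_n$ is nondecreasing in $t$, so $\ep_n\zeta_n(t,x)\le Cv_n(t+1,x)$. Consequently the integral $\int_\R e^{-\sigma(t-x\cdot e/c_n)}\ep_n\zeta_n\,dt$, which does not depend on $x$, is at most $C\|\hat v_n\|_{L^1(Q)}$. Together with~\eqref{lap}, this shows that, for large $n$,
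\be\label{gn}
\int_\R e^{-\sigma t}g_n(t,x)\,dt\le C\quad\hbox{for all }x\in Q.
\ee
Since $v_n(t,x)=O(e^{c_n\ld_nt})$ and $c_n\ld_n>\bar a$, the first inequality in~\eqref{duh} holds for $v_n(\cdot,x)$. Therefore
\be\label{vn}
v_n(t,x)\le Ce^{\sigma t}\quad\hbox{for all $t\in\R$ and all $x\in Q$ with }a(x)\le\sigma.
\ee

Let $\Omega:=\{a<\mu(0)\}$, a set of full measure by Lemma~\ref{la:spec}. For $x\in\Omega\cap Q$, pick $\sigma$ strictly between $\max\{a(x),0\}$ and $\mu(0)$. By~\eqref{gn} and Fatou's lemma, $(x,0,f(\cdot,x),g(\cdot,x))$ is admissible with exponent $\sigma$. By~\eqref{vn} and Lemma~\ref{la:ode}(ii), $(u_n,v_n)(\cdot,x)$ converges locally uniformly to the corresponding solution $(u,v)(\cdot,x)$ of~\eqref{ode}. No further extraction is needed here, so the same subsequence works for all $x$.

By~\eqref{puls}, the convergence extends to all $x\in\Omega$, and the limit satisfies~\eqref{puls} with speed $c$. We set $(u,v)=(p,0)$ for $x\notin\Omega$. Dominated convergence gives $f=d_1J_1*u+\Lambda$, $g=d_2J_2*v$ and $m_v(0)=\eta$. Thus $(u,v)$ solves~\eqref{pp} in $\R\times\Omega$, and $v$ is nontrivial. Moreover $v(-\infty,x)=0$ for $x\in\Omega$, by~\eqref{vn}.

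It remains to prove that $z=1-u/p\ge0$ tends to $0$. The function $z^*(x):=\limsup_{t\to-\infty}z(t,x)$ is periodic. Let $q:=d_1(J_1*p)/p$. Since $u\ge\kappa$ in $(-\infty,0]\times(Q\cap\Omega)$, inequality~\eqref{z} and Fatou's lemma give
$$z^*(x)\le\frac{q(x)}{q(x)+\kappa}\,\|z^*\|_{L^\infty}\quad\hbox{for }x\in Q\cap\Omega,$$
for some $\kappa>0$. As $q$ is bounded, $z^*=0$ almost everywhere. Hence~\eqref{bc} holds, and $(u,v)$ is a pulsating wave with speed $c$.
\end{proof}

The converse rests on the following description of the decay rate.

\begin{lemma}\label{la:decay}
For a pulsating wave with speed $c>0$, the number
$$\ld_0:=\sup\Big\{\ld\in\R:\int_{-\infty}^0e^{-c\ld t}m_v(t)\,dt<+\infty\Big\}$$
belongs to $[0,+\infty)$ and satisfies $\mu(\ld_0)\le c\ld_0$.
\end{lemma}

\begin{proof}
We have $\ld_0\ge0$ because $v$ is bounded. Pick $k\in\Z^N$ with $\tau:=k\cdot e/c-1>0$. By~\eqref{harnack}, $m_v(t-\tau)=\int_{Q+k}v(t+1,x)\,dx\ge\kappa m_v(t)$ for all $t$. Since $m_v>0$, it follows that $\ld_0<+\infty$.

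Suppose that $\mu(\ld_0)>c\ld_0+3\delta$ for some $\delta>0$. Let $R$ and $\psi$ be given by Lemma~\ref{la:spec}(i), with $\ld=\ld_0$ and $\nu=c\ld_0+3\delta$. By~\eqref{bc} and Egorov's theorem, there are a periodic set $E$, with $|Q\setminus E|$ as small as we wish, and $L\in\R$ such that
\be\label{egorov}
G(x,u,v)-d_2\ge a(x)-\delta\quad\hbox{for $x\in E$ and }x\cdot e-ct\ge L.
\ee
Put $\psi_E:=\psi\mathbf 1_E$. We take $|Q\setminus E|<1$ and $\gamma\in(0,\delta/(2c))$ so small that
\be\label{subE}
d_2e^{-\gamma R}\int_{|y|<R}J_2(y)e^{\ld_0y\cdot e}\psi_E(x+y)\,dy+a\psi_E\ge(c\ld_0+2\delta)\psi_E\quad\hbox{in }\R^N.
\ee

The profile $V(x,\xi)$ is periodic in $x$ and solves
$$-cV_\xi=d_2\int_{\R^N}J_2(y)V(x-y,\xi-y\cdot e)\,dy+(G-d_2)V.$$
For $\xi_0>L$, let $\rho(\xi):=e^{\ld_0\xi-\gamma|\xi-\xi_0|}$. Then $\rho'\le(\ld_0+\gamma)\rho$, and $\rho(\xi+y\cdot e)\ge e^{\ld_0y\cdot e-\gamma R}\rho(\xi)$ for $|y|<R$. By the definition of $\ld_0$, the integral $X:=\int_\R\int_Q\rho\,\psi_EV\,dx\,d\xi$ is finite. Multiply the equation by $\rho\psi_E$ and integrate over $Q\times\R$. For almost every $x$, the function $\rho V$ is integrable in $\xi$, so the boundary terms vanish along suitable sequences. Changing variables in the convolution, and using~\eqref{egorov} and~\eqref{subE}, we get
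$$c(\ld_0+\gamma)X\ge(c\ld_0+\delta)X-C\int_{-\infty}^L\rho\,d\xi.$$
Hence $X\le Ce^{-\gamma\xi_0}$, with $C$ independent of $\xi_0$. Multiplying by $e^{\gamma\xi_0}$ and letting $\xi_0\to+\infty$ gives
$$\int_\R\int_{Q\cap E}e^{(\ld_0+\gamma)\xi}V\,dx\,d\xi<+\infty.$$
But $v(t,\cdot)\ge\kappa m_v(t-1)$ almost everywhere in $Q$, by~\eqref{harnack}. So $e^{-c(\ld_0+\gamma)t}m_v(t)$ is integrable, which contradicts the definition of $\ld_0$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{th:1}$: necessity]
If a wave with speed $c$ exists, then $c\ld_0\ge\mu(\ld_0)\ge\mu(0)>0$, by Lemmas~\ref{la:decay} and~\ref{la:spec}. Thus $\ld_0>0$ and $c\ge\mu(\ld_0)/\ld_0\ge c^*$.
\end{proof}

\section{Proof of Theorem~\ref{th:2}}

Let $(u,v)$ be a wave with speed $c$, and fix $M\ge M_0$ with $v\le M$. We use Lemma~\ref{la:lyap} with $\nu=\mu(0)/2$.

We first consider the prey. By (H2), we have $v_t\le d_2\cN_2[v]-\kappa v+Cu$. As $v$ is bounded on $\R\times\R^N$, it follows that
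$$v(t,\cdot)\le C\int_0^{+\infty}e^{-\kappa\tau}\,\Pi_\tau*u(t-\tau,\cdot)\,d\tau,\qquad\Pi_\tau:=e^{-d_2\tau}\sum_{j\ge0}\frac{(d_2\tau)^j}{j!}J_2^{*j},$$
where $J_2^{*0}$ is the Dirac mass and each $\Pi_\tau$ is a probability measure. Given $\delta>0$, choose $\tau_0$ and $R$ so that the times $\tau>\tau_0$ and the displacements larger than $R$ contribute at most $\delta$ to $\int_Bv(t,x)\,dx$. By~\eqref{cells}, there are then $C$ and $T\ge1$ such that
$$\int_B(u+v)(t,x)\,dx\le\delta+C\max_{|t'-t|\le T}m_u(t')\quad\hbox{for all }t\in\R.$$
If $\delta$ and then $\eta$ are small, \eqref{lyap} shows that $\ell_u'(t)\ge0$ whenever $m_u\le\eta$ in $[t-T,t+T]$. We may take $\eta<\int_Qp=m_u(-\infty)$. Lemma~\ref{la:elem} then shows that $\ell_u$ is bounded below in $\R$. By~\eqref{comp} and~\eqref{puls}, the essential infimum of $u$ is positive.

For the predator, set $\ell:=\ell_v+K\ell_u$. Since $\ell_u$ is bounded, we have $\log m_v(t-1)-C\le\ell(t)\le C$. By~\eqref{cells} and~\eqref{lyap}, there are $\eta$ and $T$ such that $\ell'(t)\ge\nu/2$ whenever $m_v\le\eta$ in $[t-T,t+T]$. As $\ell$ is bounded above, $m_v(t_1)\ge\eta$ for some $t_1$. Lemma~\ref{la:elem} and~\eqref{comp} give a positive lower bound for $v$ almost everywhere in $[t_1+2,+\infty)\times Q$. Since $v$ is locally bounded away from $0$ and satisfies~\eqref{puls}, this completes the proof of~\eqref{pers}.

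We now prove the regularity statement. By Lemmas~\ref{la:decay} and~\ref{la:spec}, we have $\mu(0)\le c\ld_c\le c\ld_0$ and $I(\ld_0)<+\infty$. The functions $f:=d_1J_1*u+\Lambda$ and $g:=d_2J_2*v$ are uniformly continuous, and $\inf f>0$ by~\eqref{pers}. Let $0<\sigma<c\ld_c$. Then $\hat v\in L^1(Q)$, and~\eqref{lap} gives
$$\int_\R e^{-\sigma t}g(t,x)\,dt\le C\quad\hbox{for all }x\in Q.$$
Hence $(x,0,f(\cdot,x),g(\cdot,x))$ is admissible with exponent $\sigma$ whenever $a(x)<\sigma$. For almost every $x$ we have $\hat v(x)<+\infty$, and so $v(t,x)=O(e^{\sigma t})$ because $v_t\ge-Cv$. Therefore, for almost every $x$ with $a(x)<\sigma$, the pair $(u,v)(\cdot,x)$ is the solution given by Lemma~\ref{la:ode}.

By uniqueness, that solution does not depend on $\sigma$ and is compatible with~\eqref{puls}. We redefine $(u,v)(\cdot,x)$ to be that solution for every $x\in\Omega_c$. This is a change on a null set, so it leaves $f$ and $g$ unchanged. By~\eqref{duh},
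\be\label{vdec}
v(t,x)\le Ce^{\sigma t}\quad\hbox{for all $t\in\R$ and all $x\in Q$ with }a(x)<\sigma.
\ee
Lemma~\ref{la:ode}(ii) now shows that $(u,v)$ is continuous in $\R\times\Omega_c$.

Finally, let $t_n\to-\infty$ and $x_n\to x\in\Omega_c$. By~\eqref{bc} and dominated convergence, $(f,g)(\cdot+t_n,x_n)$ converges locally uniformly to the constant pair $(d_1(J_1*p)(x)+\Lambda(x),0)$. The corresponding solution of~\eqref{ode} is $(p(x),0)$. By~\eqref{vdec} and Lemma~\ref{la:ode}(ii), $(u,v)(t_n,x_n)\to(p(x),0)$. Thus~\eqref{bc} is locally uniform in $\Omega_c$. If $\mu(0)>\bar a$, then $\Omega_c=\R^N$ and the wave is uniform. \qed

\section{Proof of Theorem~\ref{th:3}}

Assume~\eqref{deg}, and let both kernels be supported in $\{|y|\le R\}$. For each $\delta>0$, the function $\varphi=1/(\bar a+\delta-a)$ satisfies $A_0\varphi\le(\bar a+\delta)\varphi$. Hence $\bar a=\mu(0)>0$, and $\{a=\bar a\}$ is a null set. Let $c$ be so large that
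\be\label{large}
\varrho\,e^{\bar aR/c}<1,
\ee
and suppose that $(u,v)$ is a uniform wave with speed $c$.

We first show that the convergence~\eqref{bc} is exponential. For very negative $t$, we have $G(x,u,v)-d_2\ge a(x)-\bar a/4$ in $Q$. So $v_t\ge\bar av/4$ at such times and at the points of $Q$ where $a\ge\bar a/2$. At the other points of $Q$, we use~\eqref{vdec} with $\sigma=3\bar a/4<c\ld_c$. Since $v$ is bounded and satisfies~\eqref{puls}, we obtain
$$v\le Ce^{\sigma(t-x\cdot e/c)}\quad\hbox{in }\R\times\R^N,\quad\hbox{for every }\sigma\in(0,\bar a/4].$$
By~\eqref{z} and~\eqref{pers}, the function $z=1-u/p$ satisfies $z_t\le\cL z-\kappa z+Ce^{\sigma(t-x\cdot e/c)}$. As $J_1$ has compact support, $|\cL e^{-\sigma x\cdot e/c}|\le C\sigma e^{-\sigma x\cdot e/c}$. Thus $Z:=C'e^{\sigma(t-x\cdot e/c)}$ is an upper solution when $\sigma$ is small and $C'$ is large. The function $(z-Z)^+$ is then a bounded lower solution of $w_t=\cL w-\kappa w$ on $\R\times\R^N$, so it vanishes. Therefore $v+p-u\le Ce^{\sigma t}$ in $\R\times Q$.

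Next, pick $x_0\in Q$ with $a(x_0)=\bar a$. At this point,
$$v_t\ge d_2J_2*v+(\bar a-Ce^{\sigma t})\,v\quad\hbox{for }t\le0.$$
Since $e^{\sigma t}$ is integrable at $-\infty$, it follows that
$$\int_{-\infty}^0e^{-\bar at}(J_2*v)(t,x_0)\,dt\le Cv(0,x_0)<+\infty.$$
By~\eqref{harnack} and (J1), $(J_2*v)(t+1,x_0)\ge\kappa m_v(t)$. Hence the transform $\hat v$ taken with $\sigma=\bar a$ belongs to $L^1(Q)$. By~\eqref{lap}, the function
$$W(x):=d_2\int_{\R^N}J_2(y)e^{\bar ay\cdot e/c}\,\hat v(x-y)\,dy$$
is bounded.

Now $v_t\le d_2J_2*v+av$ by (H2). Multiplying by $e^{-\bar a(t-x\cdot e/c)}$ and integrating in $t$, we get $(\bar a-a)\hat v\le W$ almost everywhere. We insert this bound into the definition of $W$ and use~\eqref{deg}, which gives
$$\sup W\le\varrho\,e^{\bar aR/c}\sup W.$$
By~\eqref{large}, $W=0$. Hence $v=0$ almost everywhere, contrary to the definition of a wave. This proves Theorem~\ref{th:3}. \qed

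\end{document}
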